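\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\toP}{\stackrel{\mathbb{P}}{\longrightarrow}}
\newcommand{\Ab}{\overline{A}_T}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Jt}{\widetilde{J}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the limit theorems for testing\\
finite against infinite jump activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the laws of large numbers and central
limit theorems behind the two tests of A\"{i}t-Sahalia and Jacod for finite or
infinite jump activity. One estimate, obtained by stopping at the first large
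jump of each sampling interval, replaces the increments of the process by its
jumps in all the infinite-activity results. We assume less than the original
statements do, and the central limit theorem under infinite activity holds for a
wider range of truncation levels.
\end{abstract}

\section{Introduction}

Jump models for asset prices come in two kinds. Some, following
\citet{merton}, produce finitely many jumps on a bounded time interval; others,
such as the model of \citet{ms}, produce infinitely many. \citet{aj11},
henceforth AJ, showed how to tell the two apart when an It\^{o} semimartingale
$X$ is sampled on $[0,T]$ with a mesh $\Delta_n\to0$. Their main result,
stated as their Theorems 1 to 6, gives the limits of two ratios of truncated
power variations under both hypotheses, a central limit theorem for each ratio
under its null, and the resulting tests. The proofs occupy a separate article
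[\citet{ajsupp}], and the problem is taken up again in Chapter 12 of
\citet{ajbook}.

In this paper we prove these six theorems from standard stochastic calculus,
without quoting any limit theorem for power variations. The main difficulty is
under infinite activity. The function $f(x)=|x|^p1_{\{|x|\le u\}}$ is
discontinuous at the very scale which dominates the statistic, so it seems
necessary to understand the law of an increment near $\pm u$. We avoid this. An
elementary inequality bounds $|f(z)-f(x)|$ by a function of $x$ alone plus a
multiple of $(z-x)^2$. We take for $z$ an increment and for $x$ the
\emph{first} large jump inside it. The discontinuity is then seen only by the
L\'{e}vy measure, and $z-x$ is controlled by second moments before and after a
stopping time.

The outcome, Lemma~\ref{Lcomp}, is the only discretization estimate needed under
infinite activity. It requires no expansion of the law of an increment, no
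smoothing, and no separate treatment of intervals with several large jumps. The
first ratio tends to $1$ because its numerator and denominator are equivalent to
the same sum over jumps. The second is asymptotically normal because such a sum,
once compensated, is a martingale with small jumps. The argument also gives a
better result: for $p=4$ the second central limit theorem holds with truncation
levels $\Delta_n^\rho$ for all $\rho<1/6$, where AJ need $\rho<2/17$.

Several of the underlying ideas are known. The comparison of untruncated power
variations with sums over jumps goes back to \citet{lepingle}, and
\citet{aj09b,aj12} relate the number of large increments to the number of large
jumps. Splitting the jumps at an auxiliary level is standard; see \citet{fh} and
\citet{hv}. The exponential martingale method of Lemma~\ref{Lclt} is classical
[\citet{js}, Chapter VIII]. Under finite activity, the removal of jumps by
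truncation is due to \citet{mancini}, and the central limit theorem for a
continuous process at two frequencies to \citet{aj09a}. We reprove what we need
of the latter by the parity argument of \citet{bgjps}, combined with a density
argument in $L^2$. We have not had access to the proofs in
\citet{ajsupp,ajbook}, so we cannot offer a line-by-line comparison, and
individual steps may overlap with theirs.

Section~\ref{Smodel} lists the assumptions. Section~\ref{Stests} states the
theorems, and Section~\ref{Sproofs} proves them. Assumptions and theorems are
numbered as in AJ. Their separate result on microstructure noise is not
considered here.

\section{The model}\label{Smodel}

On a filtered space $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions,
let
\[
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s
+\int_0^t\!\!\int_{|x|\le1}x\,(\mu-\nu)(ds,dx)
+\int_0^t\!\!\int_{|x|>1}x\,\mu(ds,dx).
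\]
Here $W$ is a Brownian motion, $b$ and $\sigma$ are optional, and the jump
measure $\mu$ of $X$ has compensator $\nu(dt,dx)=dt\,F_t(dx)$. Let $\Omega_T^f$
be the event that $X$ has finitely many jumps on $[0,T]$, let $\Omega_T^i$ be its
complement, and let $\Omega_T^W=\{\int_0^T\sigma_s^2\,ds>0\}$.

\subsection{The basic assumptions}

A process is pre-locally bounded if it is bounded by $m$ on $[0,T_m)$ for some
stopping times $T_m\uparrow\infty$. The first assumption is in force throughout
the paper.

\begin{assumption}\label{A1}
Each of $b_t$, $\sigma_t$, $\int(x^2\wedge1)F_t(dx)$ and
$F_t(\R)1_{\{F_t(\R)<\infty\}}$ is pre-locally bounded.
\end{assumption}

\begin{assumption}\label{A2}
The process $\sigma$ is itself an It\^{o} semimartingale for which
Assumption~\ref{A1} holds.
\end{assumption}

AJ also ask that $b$ be c\`{a}dl\`{a}g; we do not need this. Below, $L_t\ge1$ is
pre-locally bounded, $\phi$ is continuous and increasing on $[0,1]$ with
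$\phi(0)=0$, and
\[
a_t(x)=a_t^{(+)}1_{\{0<x\le z_t^{(+)}\}}+a_t^{(-)}1_{\{-z_t^{(-)}\le x<0\}},
\qquad A_t=a_t^{(+)}+a_t^{(-)},\qquad \Ab=\int_0^TA_t\,dt,
\]
where $a_t^{(\pm)}\ge0$ and $z_t^{(\pm)}\in[1/L_t,1]$ are predictable and
$A_t\le L_t$.

\begin{assumption}\label{A3}
There are constants $\delta\ge0$ and $c\in[0,1)$ and predictable processes
$\gamma_t\in[0,2-1/L_t)$ and $\delta_t\in[-L_t,L_t]$ such that
\begin{equation}\label{dens}
F_t(dx)=\frac{\gamma_t'(\log(1/|x|))^{\delta_t}}{|x|^{1+\gamma_t}}\,a_t(x)\,dx
+F_t'(dx).
\end{equation}
Here $\gamma_t'=\gamma_t$ if $\gamma_t>0$, while $\gamma_t'=1$ and
$\delta_t=\delta$ if $\gamma_t=0$. The signed measure $F_t'$ satisfies
$|F_t'|([-x,x])\le L_t\phi(x\wedge1)$ for all $x>0$ if $\gamma_tA_t=0$, and
$\int(|x|^{c\gamma_t}\wedge1)|F_t'|(dx)\le L_t$ otherwise.
\end{assumption}

\begin{assumption}\label{A4}
Assumption~\ref{A3} holds with $\delta_t\equiv0$ and
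$\gamma_t\equiv\beta\in(0,2)$.
\end{assumption}

\subsection{Some weaker assumptions}

Write $\Fb_t(x)=F_t(\{y:|y|\ge x\})$, and let
$\Gamma_t=\inf\{r>0:\int_0^tds\int(|x|^r\wedge1)F_s(dx)<\infty\}$ be the global
Blumenthal--Getoor index. It is nondecreasing in $t$.

\begin{assumption}\label{A5}
We have $\Gamma_t<2$. There are a constant $c\in[0,1)$ and pre-locally bounded
processes $L(\varepsilon)$ such that, for each $\varepsilon>0$, almost all
$(\omega,t)$ and all $x,y\in(0,1]$,
\begin{align*}
\Fb_t(x)&\le L(\varepsilon)_t\,x^{-\Gamma_t-\varepsilon},\\
\Fb_t(x)-\Fb_t(x(1+y))&\le L(\varepsilon)_t\bigl(yx^{-\Gamma_t-\varepsilon}
+x^{-c(\Gamma_t+\varepsilon)}1_{\{\Gamma_t>0\}}+\phi(x)1_{\{\Gamma_t=0\}}\bigr).
\end{align*}
\end{assumption}

Our $c$ is AJ's $1-a$. Fix also a decreasing function
$\psi:(0,1]\to[1,\infty)$. The alternative attached to this assumption is
$\Omega_T^{ii}=\Omega_T^{i,\Gamma>0}\cup\Omega_T^{i,\Gamma=0}$, where:
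\begin{itemize}
\item $\Omega_T^{i,\Gamma>0}$ is the event that $\Gamma_T>0$ and that, for each
$a'\in(0,1)$, we have $\lim_{x\to0}x^{a'\Gamma_T}\Fb_t(x)=\infty$ on a set of
times $t\le T$ of positive Lebesgue measure;
\item $\Omega_T^{i,\Gamma=0}$ is the event that $\Gamma_T=0$ and that, for each
$q\ge2$, we have
$\liminf_{u\to0}(u^q\psi(u))^{-1}\int_{|x|\le u}|x|^qF_t(dx)>0$ on such a set of
times.
\end{itemize}
AJ further require an upper bound on this last integral and a growth condition on
$\psi$. Neither is used here.

\begin{assumption}\label{A6}
For some constants $0\le\beta'<\beta<2$ we have
$F_t(dx)=\beta|x|^{-1-\beta}a_t(x)\,dx+F_t'(dx)$, with
$\int(|x|^{\beta'}\wedge1)|F_t'|(dx)\le L_t$.
\end{assumption}

In this case put $\Omega_T^{i\beta}=\{\Ab>0\}$. Assumption~\ref{A4} implies
Assumption~\ref{A6} with $\beta'=c\beta$.

\section{The two tests}\label{Stests}

\subsection{Truncated power variations}

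With $\Delta_i^nX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$, set
\[
f_{p,u}(x)=|x|^p1_{\{|x|\le u\}},\qquad
B(p,u,\Delta_n)=\sum_{i=1}^{[T/\Delta_n]}f_{p,u}(\Delta_i^nX).
\]
The truncation levels are positive numbers such that
\begin{equation}\label{rate}
u_n\to0,\qquad\sup_n\Delta_n^\rho/u_n<\infty
\end{equation}
for some $\rho>0$. The relevant bounds on $\rho$, both increasing in $p>2$, are
\[
\rho_1(p)=\frac{p-2}{2p},\qquad\rho_3(p)=\rho_1(p)\wedge\frac{p-2}{5p-8}.
\]

Stable convergence to $\mathcal N(0,1)$ on an event $\Omega_0$ means convergence
in law under $\PP(\,\cdot\mid A)$ for every event $A\subset\Omega_0$ with
$\PP(A)>0$. Critical regions $C_n$ have asymptotic level $a$ on $\Omega_0$ if
$\PP(C_n\mid A)\to a$ for all such $A$. They have asymptotic power $1$ on
$\Omega_1$ if $\PP(\Omega_1\setminus C_n)\to0$. Ratios with a zero denominator
and square roots of negative numbers are set to $0$.

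\subsection{The finite-activity null hypothesis}

Fix $p>2$ and an integer $k\ge2$. For independent standard normal $U,U'$ let
$m_p=\E|U|^p$ and $m_{k,p}=\E(|U|^p|U+\sqrt{k-1}\,U'|^p)$. Define
\begin{gather*}
S_n=\frac{B(p,u_n,k\Delta_n)}{B(p,u_n,\Delta_n)},\qquad
V_n=N(p,k)\frac{B(2p,u_n,\Delta_n)}{B(p,u_n,\Delta_n)^2},\\
N(p,k)=\frac{k^{p-2}(1+k)m_{2p}+k^{p-2}(k-1)m_p^2-2k^{p/2-1}m_{k,p}}{m_{2p}}.
\end{gather*}

\begin{theorem}\label{T1}
\textup{(a)} If $\rho<1/2$, then $S_n\toP k^{p/2-1}$ on
$\Omega_T^f\cap\Omega_T^W$.

\textup{(b)} If $\rho<\rho_1(p)$, then $S_n\toP1$ on $\Omega_T^i$ under
Assumption~\ref{A3}, and on $\Omega_T^{ii}$ under Assumption~\ref{A5}.
\end{theorem}

\begin{theorem}\label{T2}
If Assumption~\ref{A2} holds and $\rho<1/2$, then $(S_n-k^{p/2-1})/\sqrt{V_n}$
converges stably to $\mathcal N(0,1)$ on $\Omega_T^f\cap\Omega_T^W$.
\end{theorem}

For $a\in(0,1)$ define $z_a$ by $\PP(U>z_a)=a$, and let
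$C_n=\{S_n<k^{p/2-1}-z_a\sqrt{V_n}\}$.

\begin{theorem}\label{T3}
Under the hypotheses of Theorem~\ref{T2}, $C_n$ has asymptotic level $a$ on
$\Omega_T^f\cap\Omega_T^W$. If $\rho<\rho_1(p)$, it has asymptotic power $1$ on
$\Omega_T^i$ under Assumption~\ref{A3} with $\delta>0$, on $\Omega_T^{ii}$ under
Assumption~\ref{A5} with $\psi(0+)=\infty$, and on $\Omega_T^{i,\Gamma>0}$ under
Assumption~\ref{A5}.
\end{theorem}

The only rate condition printed in AJ's Theorem 3 is $\rho<1/2$. For the power we
have carried over the condition of Theorem~\ref{T1}(b), because the assertion is
false under $\rho<1/2$ alone; see Section~\ref{Slast}.

\subsection{The infinite-activity null hypothesis}

Fix $\gamma>1$ and $p'>p>2$, and abbreviate
$B_{q,\ell}=B(q,\ell u_n,\Delta_n)$ for $\ell\in\{1,\gamma\}$. AJ's second
statistic and its variance estimator can be written as
\begin{gather*}
S_n'=\frac{B_{p',\gamma}B_{p,1}}{B_{p',1}B_{p,\gamma}},\qquad
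V_n'=\gamma^{2p'-2p}\bigl(Q_n(p,p)+Q_n(p',p')-2Q_n(p,p')\bigr),\\
Q_n(q,q')=\frac{B_{q+q',1}}{B_{q,1}B_{q',1}}
+(1-\gamma^{-q}-\gamma^{-q'})\frac{B_{q+q',\gamma}}{B_{q,\gamma}B_{q',\gamma}}.
\end{gather*}

\begin{theorem}\label{T4}
\textup{(a)} If $\rho<\rho_1(p)$, then $S_n'\toP\gamma^{p'-p}$ on $\Omega_T^i$
under Assumption~\ref{A4}, and on $\Omega_T^{i\beta}$ under Assumption~\ref{A6}.

\textup{(b)} If $\rho<1/2$, then $S_n'\toP1$ on $\Omega_T^f\cap\Omega_T^W$.
\end{theorem}

\begin{theorem}\label{T5}
If $\rho<\rho_3(p)$, then $(S_n'-\gamma^{p'-p})/\sqrt{V_n'}$ converges stably to
$\mathcal N(0,1)$ on $\Omega_T^i$ under Assumption~\ref{A4} with $c<1/2$, and on
$\Omega_T^{i\beta}$ under Assumption~\ref{A6} with $\beta'<\beta/2$.
\end{theorem}

\begin{theorem}\label{T6}
Under the hypotheses of Theorem~\ref{T5}, the regions
$\{S_n'<\gamma^{p'-p}-z_a\sqrt{V_n'}\}$ have asymptotic level $a$ on the event
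named there, and asymptotic power $1$ on $\Omega_T^f\cap\Omega_T^W$.
\end{theorem}

AJ state the last two theorems for
$\rho<\rho_2(p)=\frac{p-2}{4p-4}\wedge\frac{2p-4}{11p-10}$. We have
$\rho_2(p)<\rho_3(p)$ for every $p>2$.

\section{Technical results}\label{Sproofs}

\subsection{Preliminaries}

The constant $K$ may change from line to line. For a function $h$ on
$\R\setminus\{0\}$, let $\mu_t(h)$ and $\nu_t(h)$ be its integrals over
$[0,t]\times(\R\setminus\{0\})$. We omit $t$ when $t=T$ and identify sets with
their indicators. Put
\begin{gather*}
J(p,u)=\mu(f_{p,u}),\qquad\Jt(p,u)=\nu(f_{p,u}),\\
D(u,\eta)=\{x:\bigl||x|-u\bigr|\le\eta u\},\qquad
H(r)=\esssup_{t\le T}\int(|x|^r\wedge1)F_t(dx).
\end{gather*}

We use the Burkholder--Rosenthal inequality: for a square-integrable martingale
$M$ with $M_0=0$, and $q\ge2$,
\begin{equation}\label{BR}
\E|M_t|^q\le K_q\,\E\Bigl(\langle M\rangle_t^{q/2}
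+\sum_{s\le t}|\Delta M_s|^q\Bigr);
\end{equation}
see \citet{burk} and Section 2.1.5 of \citet{jp}. We also use the inequalities of
\citet{lenglart}: for $0\le h\le1$ and $x,y>0$,
\begin{equation}\label{Leng}
\PP\bigl(\nu(h)\le x,\ \mu(h)\ge y\bigr)\le\frac xy,\qquad
\PP\bigl(\mu(h)\le x,\ \nu(h)\ge y\bigr)\le\frac{x+1}y.
\end{equation}
They follow from Markov's inequality and $\E\mu_\tau(h)=\E\nu_\tau(h)$, where
$\tau$ is the first time that $\nu_t(h)$, respectively $\mu_t(h)$, exceeds $x$,
capped at $T$. Taking $h=1$, letting $y\to\infty$ and using Assumption~\ref{A1},
we get
\begin{equation}\label{fin}
\Omega_T^f=\{\nu(1)<\infty\}=\{H(0)<\infty\}\quad\text{a.s.}
\end{equation}
In particular $\Omega_T^i\subset\{\Ab>0\}$ a.s.\ under Assumption~\ref{A3}. The
statements under Assumption~\ref{A4} therefore follow from those under
Assumption~\ref{A6}.

To \emph{localize} a progressive process $Y\ge0$, we stop at
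$\tau_m=\inf\{t:\int_0^t1_{\{Y_s>m\}}ds>0\}$. Then $Y\le m$ almost everywhere on
$[0,\tau_m]$, and the events $\{\tau_m\ge T\}$ increase to
$\{\esssup_{t\le T}Y_t<\infty\}$. So in proving tightness, convergence in
probability or stable convergence on this event, we may take $Y$ bounded.

\subsection{Comparing increments with jumps}

\begin{lemma}\label{Lcomp}
Let $p>2$, $r\in(0,2]$, $u_n\to0$ and $\eta_n\in(0,1]$, and suppose that
$\chi_n:=\Delta_n/(\eta_nu_n)^2\le1$ for large $n$. On $\{H(r)<\infty\}$,
\begin{align*}
|B(p,u_n,\Delta_n)-J(p,u_n)|\le{}&2^p\eta_nJ(p,u_n)+u_n^p\,\mu(D(u_n,\eta_n))\\
&+O_P\bigl(\Delta_n^{p/2-1}+u_n^{p-r}\chi_n^{1-2/p}\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Drop the index $n$ from $u_n,\eta_n,\chi_n$. Write $f=f_{p,u}$,
$w=2^p\eta f+u^p1_{D(u,\eta)}$ and $C=4u^{p-2}/\eta^2$. For all real $x,z$,
\begin{equation}\label{point}
|f(z)-f(x)|\le w(x)+C(z-x)^2.
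\end{equation}
Indeed, let $y=|x|\vee|z|$. If $|z-x|>\eta y/2$, the left side is at most
$u^{p-2}y^2\le C(z-x)^2$. Otherwise
$|x|\wedge|z|\ge(1-\eta/2)y\ge y/(1+\eta)$. If $|x|$ and $|z|$ are then on the
same side of $u$, the left side is at most
$((1+\eta)^p-1)f(x)\le2^p\eta f(x)$. If they are not, it is at most $u^p$, and
$x\in D(u,\eta)$.

Localize $|b_t|+|\sigma_t|+\int(|x|^r\wedge1)F_t(dx)$, and replace each jump of
absolute size greater than $1$ by its sign. On each path this replacement leaves
$B$, $J$ and $\mu(D)$ unchanged for large $n$, since the finitely many increments
affected exceed $u$ in absolute value both before and after it. We may thus
assume that $|\Delta X|\le1$ and $|b_t|+|\sigma_t|+\int|x|^rF_t(dx)\le K$.

Let $v=u\chi^{1/p}$, so that $\sqrt{\Delta_n}\le v\le u$ and $C\Delta_n=4v^p$.
Call a jump large if its absolute size exceeds $v$, and let $Y$ be $X$ minus the
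sum of its large jumps. Fix a sampling interval $I=(t,t']$, and let $\tau$ be the
time of the first large jump after $t$. Then
\begin{equation}\label{path}
\Bigl|f(X_{t'}-X_t)-\sum_{s\in I}f(\Delta X_s)\Bigr|
\le\sum_{s\in I}w(\Delta X_s)+R+2CR',
\end{equation}
where
\begin{align*}
R&=|Y_{t'}-Y_t|^p+\sum_{s\in I}|\Delta Y_s|^p,\\
R'&=1_{\{\tau\in I\}}\Bigl((X_{\tau-}-X_t)^2+(X_{t'}-X_\tau)^2
+\sum_{\tau<s\le t'}(\Delta X_s)^2\Bigr).
\end{align*}
If $\tau\notin I$, the left side of (\ref{path}) is at most $R$. If $\tau\in I$,
apply (\ref{point}) with $z=X_{t'}-X_t$ and $x=\Delta X_\tau$. The jumps before
$\tau$ are jumps of $Y$, and for those after $\tau$ we use
$f(x)\le u^{p-2}x^2$.

The drift of $Y$ is at most $K/v\le K/\sqrt{\Delta_n}$ in absolute value, and
$\int_{|x|\le v}|x|^pF_s(dx)\le Kv^{p-r}$. So (\ref{BR}) gives
$\E R\le K(\Delta_n^{p/2}+\Delta_nv^{p-r})$.

Large jumps have intensity at most $Kv^{-r}$. Hence
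$\PP(\tau\in I)\le K\Delta_nv^{-r}$ and, by compensation,
\[
\E\bigl(1_{\{\tau\in I\}}(X_{\tau-}-X_t)^2\bigr)
\le Kv^{-r}\int_I\E(X_{s-}-X_t)^2\,ds\le K\Delta_n^2v^{-r}.
\]
On $\{\tau\in I\}$, the other two terms of $R'$ have $\cF_\tau$-conditional
expectation at most $K\Delta_n$. Thus
$C\,\E R'\le KC\Delta_n^2v^{-r}\le K\Delta_nv^{p-r}$.

Now sum (\ref{path}) over the $[T/\Delta_n]$ intervals. The jumps after the last
observation contribute at most $K\Delta_nu^{p-2}\le Kv^p$ to $\E J(p,u)$. So
$|B-J|$ is at most $\mu(w)$ plus a nonnegative variable of mean at most
$K(\Delta_n^{p/2-1}+v^{p-r})$. Finally, $v^{p-r}\le u^{p-r}\chi^{1-2/p}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(b)}

For $\alpha\in[0,2)$, let $\Omega(p,\alpha)$ be the event on which, as $u\to0$,
\begin{equation}\label{three}
H\bigl((\alpha+1/p)\wedge2\bigr)<\infty,\qquad
u^\alpha\nu(D(u,u^{1/p}))\to0,\qquad
\liminf u^{\alpha-p}\Jt(p,u)>0.
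\end{equation}

\begin{lemma}\label{Lratio}
If $\rho<\rho_1(p)$, then $B(p,u_n,\Delta_n)/J(p,u_n)\toP1$ on
$\Omega(p,\alpha)$.
\end{lemma}

\begin{proof}
Write $u=u_n$ and $J=J(p,u)$. We have $\Delta_n^{p/2-1}=o(u^p)$, that is,
$\Delta_n=o(u^{2+4/(p-2)})$. Apply Lemma~\ref{Lcomp} with $\eta_n=u^{1/p}$ and
$r=(\alpha+1/p)\wedge2$. For large $n$ we have $\chi_n\le u^{2/(p-2)}$, so
$u^{-r}\chi_n^{1-2/p}\le u^{1/p-\alpha}$. Also
$\mu(D(u,u^{1/p}))=o_P(u^{-\alpha})$ by (\ref{Leng}). Hence
$|B-J|\le2^pu^{1/p}J+o_P(u^{p-\alpha})$, and it remains to show that
$u^{p-\alpha}/J=O_P(1)$.

It is enough to do so on the event
$E=\{\Jt(p,y)\ge\kappa y^{p-\alpha}\text{ for all }y\le\kappa\}$, for each
constant $\kappa\in(0,1)$. For $\theta\in(0,1)$ and $u\le\kappa$, let
\[
h(x)=p\int_{\theta u}^uf_{p,y}(x)\,y^{-p-1}dy.
\]
Then $0\le h\le1$ and $\mu(h)\le J/(\theta u)^p$, while
$\nu(h)\ge p\kappa u^{-\alpha}\log(1/\theta)$ on $E$. The second inequality of
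(\ref{Leng}), with $x=u^{-\alpha}\ge1$, gives
\[
\PP\bigl(E\cap\{J\le\theta^pu^{p-\alpha}\}\bigr)
\le\frac2{p\kappa\log(1/\theta)},
\]
which tends to $0$ with $\theta$.
\end{proof}

\begin{lemma}\label{Lcheck}
Under Assumption~\ref{A3} (resp., \ref{A5}), almost every point of $\Omega_T^i$
(resp., $\Omega_T^{ii}$) lies in $\Omega(p,\alpha)$ for some rational $\alpha$.
In the three cases listed in Theorem~\ref{T3} we also have
$u^{-p}\Jt(p,u)\to\infty$ a.s.
\end{lemma}

\begin{proof}
The argument is deterministic: we fix $\omega$, on which constants may depend.
Let $\Gamma=\esssup_{t\le T}\gamma_t1_{\{A_t>0\}}$ under Assumption~\ref{A3}, and
$\Gamma=\Gamma_T$ under Assumption~\ref{A5}. In both cases $\Gamma<2$. Fix
$c'\in(c,1)$. For all $r>\Gamma$ and all small rational $\varepsilon>0$,
\begin{equation}\label{upper}
H(r)<\infty,\qquad
\nu(D(u,u^{1/p}))=O(u^{1/p-\Gamma-\varepsilon})+o(u^{-c'\Gamma}).
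\end{equation}
Under Assumption~\ref{A5}, this follows by integrating the first bound against
$x^{r-1}dx$ and taking $x=u(1-u^{1/p})$ and $y=3u^{1/p}$ in the second. Under
Assumption~\ref{A3}, it follows from these facts, valid for almost all $t\le T$:
the density in (\ref{dens}) is at most $K|x|^{-1-\Gamma-\varepsilon}$ for
$|x|\le1/e$; $\Fb_t(1/e)\le K$; $\int(|x|^{c\Gamma}\wedge1)|F_t'|(dx)\le K$; and
$|F_t'|([-2u,2u])\le K\phi(2u)$ if $\Gamma=0$.

Take $\alpha=0$ if $\Gamma=0$, and otherwise a rational $\alpha$ with
$c'\Gamma\vee(\Gamma-1/p)<\alpha<\Gamma$. Then (\ref{upper}) gives the first two
conditions in (\ref{three}). The third condition and the last claim come from the
following lower bounds.

Suppose $\Gamma=0$. Under Assumption~\ref{A3} we have $\Ab>0$ and, for small $u$,
\[
u^{-p}\Jt(p,u)\ge\Ab(\log(1/u))^\delta/p-K\phi(u).
\]
Under Assumption~\ref{A5}, Fatou's lemma gives
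$\liminf\Jt(p,u)/(u^p\psi(u))>0$.

Suppose $\Gamma>0$; we show that $u^{\alpha-p}\Jt(p,u)\to\infty$. Under
Assumption~\ref{A3}, the times with $A_t>0$ and $\gamma_t>\alpha$ have positive
measure. For them $\int f_{p,u}\,dF_t=u^{p-\gamma_t+o(1)}$, because $F_t'$
contributes only $O(u^{p-c\gamma_t})$, and Fatou's lemma applies. Under
Assumption~\ref{A5}, the upper bound on $\Fb_t$ and Fatou's lemma give
$\nu(|x|\ge u)=u^{-\Gamma+o(1)}$. Hence
\[
\Jt(p,u)\ge u^{p(1+\varepsilon)}\,\nu(u^{1+\varepsilon}\le|x|<u)
=u^{(p-\Gamma)(1+\varepsilon)+o(1)},
\]
and we choose $\varepsilon$ with $(p-\Gamma)(1+\varepsilon)<p-\alpha$.
\end{proof}

Lemma~\ref{Lratio} applies to both meshes $\Delta_n$ and $k\Delta_n$, and
$J(p,u_n)$ does not depend on the mesh. So $S_n\toP1$ on each $\Omega(p,\alpha)$,
and Lemma~\ref{Lcheck} yields Theorem~\ref{T1}(b).\qed

\subsection{Proof of Theorems \ref{T4}(a) and \ref{T5}}

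We work under Assumption~\ref{A6} and write $u=u_n$. Let $\mathcal G$ be the
space of even Borel functions $g$ with $|g|\le Kf_{2,\gamma}$ for some $K$. Put
\[
\pi(g)=\int_0^\infty g(x)\,\beta x^{-1-\beta}dx,\qquad
M_n(g)=u^{\beta/2}(\mu-\nu)\bigl(g(\cdot/u)\bigr).
\]
Direct integration shows that $H(r)<\infty$ for $r>\beta$ and that, for
$g\in\mathcal G$ and $\eta\le1/2$,
\begin{equation}\label{scale}
u^\beta\nu\bigl(g(\cdot/u)\bigr)=\Ab\,\pi(g)+O(u^{\beta-\beta'}),\qquad
\nu(D(u,\eta))=O(\eta u^{-\beta}+u^{-\beta'}).
\end{equation}
These bounds depend on $\omega$ only through $\sup_{t\le T}L_t$.

\begin{lemma}\label{Lclt}
For $g\in\mathcal G$, $M_n(g)$ converges stably in law to
$(\Ab\,\pi(g^2))^{1/2}U$, where $U$ is standard normal and independent of $\cF$.
\end{lemma}

\begin{proof}
By stopping we may take $L$ bounded. Let $g_n=u^{\beta/2}g(\cdot/u)$ and
$\Sigma=\Ab\,\pi(g^2)$. Then $\sup|g_n|\to0$ and, uniformly in $\omega$,
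$\nu(g_n^2)\to\Sigma\le K$. The process
\[
Z_t^n=\exp\bigl(i\mu_t(g_n)-\nu_t(e^{ig_n}-1)\bigr)
\]
solves $dZ^n_t=Z^n_{t-}\int(e^{ig_n(x)}-1)(\mu-\nu)(dt,dx)$, and
$|Z_t^n|\le e^{\nu(g_n^2)/2}\le K$ for $t\le T$. It is therefore a bounded, purely
discontinuous martingale. By Taylor's formula,
$Z_T^n=\exp(iM_n(g)+\Sigma/2)+o(1)$ uniformly.

Let $Y$ be a bounded random variable and $Y_t=\E(Y\mid\cF_t)$. Since
$\E\sum_{s\le T}|\Delta Z_s^n|^2\le K$, the Cauchy--Schwarz inequality and
dominated convergence give
\[
|\E(YZ_T^n)-\E Y|^2=\Bigl|\E\sum_{s\le T}\Delta Y_s\,\Delta Z_s^n\Bigr|^2
\le K\,\E\sum_{s\le T}(\Delta Y_s)^21_{\{0<|\Delta X_s|\le\gamma u\}}\to0.
\]
Replacing $g$ by $\theta g$ and $Y$ by $Ye^{-\theta^2\Sigma/2}$, we obtain
$\E(Ye^{i\theta M_n(g)})\to\E(Ye^{-\theta^2\Sigma/2})$ for all real $\theta$.
\end{proof}

Let $q\ge p$ and $\ell\in\{1,\gamma\}$. By (\ref{scale}) we have
$\Omega_T^{i\beta}\subset\Omega(q,\beta)$ and
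\begin{equation}\label{Jexp}
u^{\beta-q}J(q,\ell u)=\Ab\,\pi(f_{q,\ell})+u^{\beta/2}M_n(f_{q,\ell})
+O(u^{\beta-\beta'}).
\end{equation}
If $\rho<\rho_1(p)$, Lemmas~\ref{Lratio} and~\ref{Lclt} thus give
\begin{equation}\label{Blln}
u^{\beta-q}B_{q,\ell}\toP\Ab\,\pi(f_{q,\ell})
=\Ab\,\frac{\beta\,\ell^{q-\beta}}{q-\beta}\qquad\text{on }\Omega_T^{i\beta}.
\end{equation}
This proves Theorem~\ref{T4}(a).

Now let $\rho<\rho_3(p)$ and $\beta'<\beta/2$. Apply Lemma~\ref{Lcomp} with power
$q$, level $\ell u$, $\eta_n=u$ and $r\in(\beta,1+\beta/2)$. Since
$1/\rho>4+q/(q-2)$, we have $\chi_n^{1-2/q}\le u$ for large $n$. Also
$\Delta_n^{q/2-1}=o(u^q)$. Using (\ref{Leng}) and (\ref{scale}), we get
\[
u^{-q}|B_{q,\ell}-J(q,\ell u)|
=O_P(u^{1-\beta}+u^{-\beta'}+1+u^{1-r})=o_P(u^{-\beta/2}).
\]
So (\ref{Jexp}) holds with $B_{q,\ell}$ in place of $J(q,\ell u)$ and with
remainder $o_P(u^{\beta/2})$. Put
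\[
e_{q,\ell}=f_{q,\ell}/\pi(f_{q,\ell}),\qquad d_q=e_{q,\gamma}-e_{q,1},\qquad
g=d_{p'}-d_p.
\]
Expanding the ratio $S_n'$ to first order, we find on $\Omega_T^{i\beta}$ that
\begin{equation}\label{Sexp}
u^{-\beta/2}(S_n'-\gamma^{p'-p})=\gamma^{p'-p}M_n(g)/\Ab+o_P(1).
\end{equation}

It remains to identify the variance. By scaling,
$\pi(e_{q,\gamma}e_{q',1})=\gamma^{-q}\pi(e_{q,\gamma}e_{q',\gamma})$, so
\[
\pi(d_qd_{q'})=\pi(e_{q,1}e_{q',1})
+(1-\gamma^{-q}-\gamma^{-q'})\,\pi(e_{q,\gamma}e_{q',\gamma}).
\]
Hence (\ref{Blln}) gives $u^{-\beta}Q_n(q,q')\toP\pi(d_qd_{q'})/\Ab$, and so
$u^{-\beta}V_n'\toP\gamma^{2p'-2p}\pi(g^2)/\Ab$. Here $\pi(g^2)>0$, because on
$(1,\gamma)$ the function $g$ is a nontrivial combination of two distinct powers.
Theorem~\ref{T5} now follows from (\ref{Sexp}) and Lemma~\ref{Lclt}.\qed

\subsection{Proof of Theorems \ref{T1}(a), \ref{T2} and \ref{T4}(b)}

\emph{Step 1: removing the jumps.} By (\ref{fin}), on $\Omega_T^f$ the path of
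$X$ on $[0,T]$ is the sum of finitely many jumps and of
\[
X_t'=X_0+\int_0^tb_s'\,ds+\int_0^t\sigma_s\,dW_s,\qquad
b_t'=b_t-\int_{|x|\le1}x\,F_t(dx).
\]
By localization we may take $b'$ and $\sigma$ bounded. Let
$B'(q,\Delta_n)=\sum_{i\le T/\Delta_n}|\Delta_i^nX'|^q$ for $q>2$, and choose
$\varpi$ with $\rho\vee\frac{q-1}{2q}<\varpi<\frac12$. Since
$\E|\Delta_i^nX'|^l\le K_l\Delta_n^{l/2}$ for all $l\ge2$, we have
$\max_i|\Delta_i^nX'|\le\Delta_n^\varpi=o(u_n)$ with probability tending to $1$.

Hence, outside a subset of $\Omega_T^f$ of vanishing probability, truncation at
$u_n$ or at $\gamma u_n$ removes exactly the increments which contain a jump, at
either frequency. There $B_{q,\gamma}=B_{q,1}$, and
\begin{equation}\label{remove}
B(q,u_n,j\Delta_n)=B'(q,j\Delta_n)+o_P(\Delta_n^{(q-1)/2})
\qquad\text{on }\Omega_T^f,\quad j\in\{1,k\}.
\end{equation}

\emph{Step 2: the law of large numbers.} We claim that
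\begin{equation}\label{clln}
\Delta_n^{1-q/2}B'(q,\Delta_n)\toP m_q\int_0^T|\sigma_s|^q\,ds.
\end{equation}
Call a process elementary if it is a finite sum
$\sum_l\theta_l1_{(s_l,s_{l+1}]}$, with $s_l$ deterministic and $\theta_l$ bounded
and $\cF_{s_l}$-measurable. These processes are dense among the progressive
processes in $L^q(\PP\otimes dt)$ on $[0,T]$. The $q$th root of the left side of
(\ref{clln}) is a seminorm $\|X'\|_n$. The drift has seminorm
$O(\sqrt{\Delta_n})$, and
$\E\|\int\theta\,dW\|_n^q\le K\,\E\int_0^T|\theta_s|^qds$ for every progressive
$\theta$, by (\ref{BR}) and Jensen's inequality. So it suffices to take $b'=0$ and
$\sigma$ elementary. Then (\ref{clln}) is the weak law of large numbers for
i.i.d.\ variables, applied on each $(s_l,s_{l+1}]$. Together with Step 1, this
proves Theorems~\ref{T1}(a) and~\ref{T4}(b).

\emph{Step 3: freezing the volatility.} Under Assumption~\ref{A2} we may assume
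that $\sigma$ is bounded and that
\[
\sigma_t=\sigma_0+\int_0^t\tilde b_s\,ds+\int_0^t\tilde\sigma_s\,dW_s+M_t',
\]
where $M'$ is a martingale with $\langle M',W\rangle=0$, and $\tilde b$,
$\tilde\sigma$ and $d\langle M'\rangle_t/dt$ are bounded. To arrange this, stop
$\sigma$ at a time before which it and its coefficients in Assumption~\ref{A1}
are bounded by $m$. Discard its jumps of absolute size greater than $2m$, set it
to $0$ if $|\sigma_0|>m$, and project its martingale part on $W$.

Let $t_i=ik\Delta_n$. For $0\le i<[T/k\Delta_n]$, let $I_{i1},\dots,I_{ik}$ be
the sampling intervals in $(t_i,t_{i+1}]$. Let $\xi_i$ and $U_i$ be the vectors of
increments of $X'/\sqrt{\Delta_n}$ and $W/\sqrt{\Delta_n}$ over these intervals.
The function
\[
G(x)=|x_1+\dots+x_k|^p-k^{p/2-1}(|x_1|^p+\dots+|x_k|^p)
\]
is even, $C^2$ and homogeneous of degree $p$. By (\ref{remove}), on $\Omega_T^f$,
\[
\zeta_n:=\Delta_n^{(1-p)/2}\bigl(B(p,u_n,k\Delta_n)-k^{p/2-1}B(p,u_n,\Delta_n)\bigr)
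=\sqrt{\Delta_n}\sum_iG(\xi_i)+o_P(1).
\]
We show that $\xi_i$ may be replaced here by $\sigma_{t_i}U_i$. The difference
$R_i=\xi_i-\sigma_{t_i}U_i$ satisfies
\[
\sqrt{\Delta_n}\,R_{ij}=\int_{I_{ij}}b_s'\,ds
+\int_{I_{ij}}(\sigma_s-\sigma_{t_i})\,dW_s .
\]
For $l\ge2$ we have $\E|\sigma_s-\sigma_t|^l\le K_l|s-t|$, and so
$\E|R_i|^l\le K_l\Delta_n$. With $\Phi_{ij}=\partial_jG(\sigma_{t_i}U_i)$,
Taylor's formula and H\"{o}lder's inequality give
\[
\E\Bigl|G(\xi_i)-G(\sigma_{t_i}U_i)-\sum_j\Phi_{ij}R_{ij}\Bigr|
\le K\,\E\bigl(|U_i|^{p-2}|R_i|^2+|R_i|^p\bigr)\le K\Delta_n^{2/3},
\]
and likewise $\E(\Phi_{ij}R_{ij})^2\le K\Delta_n^{2/3}$. The Taylor remainders
thus contribute $O_P(\Delta_n^{1/6})$. The linear terms, once centered at their
$\cF_{t_i}$-conditional means, are martingale differences and contribute
$O_P(\Delta_n^{1/3})$. We are left with showing, for each $j$, that
\[
\sum_i\E\bigl(\Phi_{ij}\sqrt{\Delta_n}\,R_{ij}\mid\cF_{t_i}\bigr)\toP0.
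\]
With the $\Phi_{ij}$ held fixed, this sum is linear in
$(\tilde b,M',b',\tilde\sigma)$. The part due to $\tilde b$ is
$O(\sqrt{\Delta_n})$.

The part due to $M'$ vanishes. Indeed, $\Phi_{ij}$ is an $\cF_{t_i}$-measurable
multiple of $\partial_jG(U_i)$, which equals
$\int_{t_i}^{t_{i+1}}\varphi_s\,dW_s$ by It\^{o}'s representation theorem. By the
same theorem, for almost every $s$, $\varphi_s$ is a constant plus a
$dW$-integral over $(t_i,s]$. Since $\langle M',W\rangle=0$,
\[
\E\Bigl(\partial_jG(U_i)\int_{I_{ij}}(M_s'-M_{t_i}')\,dW_s\Bigm|\cF_{t_i}\Bigr)
=\int_{I_{ij}}\E\bigl(\varphi_s(M_s'-M_{t_i}')\mid\cF_{t_i}\bigr)\,ds=0.
\]

By the Cauchy--Schwarz inequality, the part due to $(b',\tilde\sigma)$ has $L^1$
norm at most $K(\E\int_0^T(b_s'^2+\tilde\sigma_s^2)\,ds)^{1/2}$, uniformly in
$n$. So we may take $b'$ and $\tilde\sigma$ elementary. On all but a bounded
number of blocks they are then constant and $\cF_{t_i}$-measurable. Such a block
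contributes $0$, because $\Phi_{ij}$ is odd in $W-W_{t_i}$, whereas
$\int_{I_{ij}}ds$ and $\int_{I_{ij}}(W_s-W_{t_i})\,dW_s$ are even. Each remaining
block contributes $O(\Delta_n)$.

\emph{Step 4: the central limit theorem.} We now have
$\zeta_n=\sqrt{\Delta_n}\sum_i|\sigma_{t_i}|^pG(U_i)+o_P(1)$ on $\Omega_T^f$. The
pairs $(G(U_i),U_i)$ are i.i.d.\ and centered, and $G(U_i)$ is uncorrelated with
$U_i$ since $G$ is even. Expanding the square gives
$\lambda^2:=\E G(U_i)^2/k=m_{2p}N(p,k)$, which is positive.

Let $Z_t^n=\sqrt{\Delta_n}\sum_{i:t_i<t}G(U_i)$. By the classical central limit
theorem, the finite-dimensional laws of $(Z^n,W)$ converge to those of
$(\lambda W',W)$, with $W'$ an independent Brownian motion. Bounded continuous
functions of finitely many values of $W$ are dense among the integrable functions
of $W$. So the finite-dimensional convergence of $Z^n$ is stable with respect to
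the $\sigma$-field generated by $W$. As $Z^n$ is a function of $W$, conditioning
on $W$ shows that it is stable with respect to $\cF$, with $W'$ independent of
$\cF$.

Replacing $\sigma_t$ by the step process $\sigma_{[lt]/l}$ changes
$\sqrt{\Delta_n}\sum_i|\sigma_{t_i}|^pG(U_i)$ by at most $K/\sqrt l$ in $L^2$.
Letting $n\to\infty$ and then $l\to\infty$, we see that $\zeta_n$ converges
stably on $\Omega_T^f$ to $\lambda\int_0^T|\sigma_s|^p\,dW_s'$. Finally, when
$B(p,u_n,\Delta_n)>0$,
\[
\frac{S_n-k^{p/2-1}}{\sqrt{V_n}}
=\frac{\zeta_n}{\bigl(N(p,k)\Delta_n^{1-p}B(2p,u_n,\Delta_n)\bigr)^{1/2}}.
\]
The denominator tends to $\lambda(\int_0^T|\sigma_s|^{2p}ds)^{1/2}$ by
(\ref{remove}) and (\ref{clln}). This proves Theorem~\ref{T2}.\qed

\subsection{Proof of Theorems \ref{T3} and \ref{T6}}\label{Slast}

The levels follow from Theorems~\ref{T2} and~\ref{T5}. Each statistic tends to
$1$ under its alternative, so for the power it suffices that the variance
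estimator tend to $0$ there. For the first test,
$V_n\le N(p,k)u_n^p/B(p,u_n,\Delta_n)$. By Lemma~\ref{Lcheck} and (\ref{Leng}) we
have $u_n^{-p}J(p,u_n)\toP\infty$, so $V_n\toP0$ by Lemma~\ref{Lratio}. For the
second test, Steps 1 and 2 above give $V_n'=O_P(\Delta_n)$ on
$\Omega_T^f\cap\Omega_T^W$.\qed

\medskip
We end by showing that $\rho<1/2$ is not enough for the power in
Theorem~\ref{T3}. Let $X=W+Y$, where $Y$ is an independent $1/2$-stable
subordinator. Then Assumptions~\ref{A1}, \ref{A2} and~\ref{A5} hold, and
$\Omega_T^{i,\Gamma>0}=\Omega$. Take $u=\Delta_n^\rho$ with
$\frac{p-1}{2p-1}<\rho<\frac12$. For $|x|\le u/2$ and $y\ge0$ we have
$|f_{q,u}(x+y)-f_{q,u}(x)|\le Ku^{q-1}(y\wedge u)$. Moreover
$\max_i|\Delta_i^nW|=o_P(u)$ and
\[
\sum_i(\Delta_i^nY\wedge u)\le\sum_{s\le T}(\Delta Y_s\wedge u)=O_P(u^{1/2}).
\]
So, at either frequency, the truncated $q$th power variations of $X$ and $W$
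differ by $O_P(u^{q-1/2})$. This is $o_P(\Delta_n^{(p-1)/2})$ for $q=p$ and
$o_P(\Delta_n^{p-1})$ for $q=2p$. The standardized statistic therefore has the
same limit for $X$ as for $W$, and $\PP(C_n)\to a<1$.

\end{document}
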